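\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\def\R{\mathbb{R}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Noncollapsing in convex ancient MCF]{A short proof of the noncollapsing theorem for convex ancient mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bourni, Langford and Lynch showed that a nonflat convex ancient mean curvature flow either has inscribed radius at least $1/H$ everywhere, or else sweeps out a slab and is asymptotic to a Grim hyperplane. In particular, uniformly $(n-1)$-convex solutions are noncollapsing. We give a short proof of these results, using only the maximum principle and interior estimates for graphs. We rescale by the inscribed radius instead of the curvature, and we replace X.-J.~Wang's iteration with a single barrier for the heat equation.
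\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Singularities of mean convex mean curvature flow are modelled on convex ancient solutions \cite{HS,White}. If the original flow is compact and embedded, then its singularity models are \emph{noncollapsing}: the product of the inscribed radius $r$ and the mean curvature $H$ has a positive lower bound \cite{Andrews,ShengWang,White}. A general convex ancient solution may instead be \emph{collapsing}, meaning that $\inf rH=0$. The basic example is the \emph{Grim hyperplane}, the product of the Grim Reaper curve with $\R^{n-1}$.

Bourni, Langford and Lynch \cite{BLL} discovered that this example is the only obstruction, so that collapsing can be excluded by a pointwise curvature condition. The purpose of this paper is to give a short, self-contained proof of their theorems. No compactness or curvature bound is assumed.

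\begin{theorem}\label{thm:main}
Let $\{\partial\Omega_t\}_{t\le0}$ be a convex ancient mean curvature flow in $\R^{n+1}$ with $H>0$. Suppose that its principal curvatures $\lambda_1\le\dots\le\lambda_n$ satisfy $\lambda_1+\dots+\lambda_{n-1}\ge\beta H$ for some constant $\beta>0$. Then $r\ge 1/H$ everywhere.
\end{theorem}

The condition $H>0$ excludes only the static solutions, halfspaces and slabs. The other two theorems describe the noncollapsing and the collapsing solutions in terms of the region $\Omega_{-\infty}\doteqdot\bigcup_{t\le0}\Omega_t$ which they sweep out.

\begin{theorem}[Entire flows]\label{thm:entire}
For a convex ancient mean curvature flow in $\R^{n+1}$ with $H>0$, the following are equivalent.
\begin{enumerate}
\item $\Omega_{-\infty}=\R^{n+1}$.
\item $rH\ge\alpha$ everywhere, for some $\alpha>0$.
\item $rH\ge1$ everywhere.
\end{enumerate}
\end{theorem}

\begin{theorem}[Non-entire flows]\label{thm:nonentire}
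For a convex ancient mean curvature flow in $\R^{n+1}$ with $H>0$, the following are equivalent.
\begin{enumerate}
\item $\Omega_{-\infty}\ne\R^{n+1}$.
\item $\Omega_{-\infty}$ is a slab.
\item The flow is collapsing.
\item As $\epsilon\to0$, the flows $\{\epsilon\,\partial\Omega_{t/\epsilon^2}\}_{t<0}$ converge locally smoothly to a hyperplane of multiplicity two.
\item Some sequence of rescalings of the flow converges to a Grim hyperplane, locally smoothly in $\R^{n+1}\times\R$.
\end{enumerate}
\end{theorem}

In (4) we mean that, in any compact region of spacetime, the flow eventually consists of two graphs over the hyperplane which tend smoothly to zero. A \emph{rescaling} is a composition of a spacetime translation, a parabolic dilation and a rotation. (In (5) the rotations can be dropped by passing to a subsequence.)

\subsection{The method}
The proof in \cite{BLL} normalizes $H=1$ at a base point. The rescaled bodies may then degenerate, and most of the work goes into showing that entire solutions do not. This uses Wang's slab estimate \cite{Wang}, the concavity of the arrival time (obtained from a uniqueness theorem of Daskalopoulos and S\'aez \cite{DS}), a paraboloid estimate and a compactness theorem for entire flows. The Grim hyperplane is then found by point selection and the classification of convex ancient curves \cite{BLT}. Our proof assumes none of these results. It rests on two observations.

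The first is that one should normalize $r=1$. The rescaled bodies then contain a unit ball, so they always subconverge smoothly. We blow up in this way twice. At points where $rH$ approaches its infimum, we find that either $rH\ge1$ or some timeslices are very thin. At the rim of a thin timeslice, we find a limit which splits off $\R^{n-1}$. This already proves Theorem \ref{thm:main}, without any slab estimate.

The second is that the slab estimate, which is needed for the other two theorems, requires no iteration. The length of the vertical chords of $\Omega_t$ is a supersolution of the heat equation on a domain which grows linearly backwards in time. One comparison with an explicit function therefore bounds it for all time.

\subsection{Remarks on related work}
The dichotomy between entire solutions and solutions in a slab is due to Wang \cite{Wang}, for flows with concave arrival time. Brendle and Naff \cite{BN} proved by a local estimate that convex ancient solutions with a cylindrical blow-down are noncollapsing, and \cite{BLL} points to another approach in work of Choi, Haslhofer and Hershkovits \cite{CHH}. Brendle and Naff rely on Wang's work to obtain the cylindrical blow-down of an entire solution. Recently Sheng and Zhu \cite{SZ} extended the dichotomy, and the equivalence of (1) and (2) in Theorem \ref{thm:entire}, to a large class of fully nonlinear flows. Their proof of the slab estimate, like that in \cite[Appendix A]{BLL}, follows Wang's dyadic scheme.

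Several of our ingredients are known, and we reprove them in the form we need. Lemma \ref{lem:twopoint} is the two-point computation of Andrews \cite{Andrews}; see also \cite{ALM} and \cite[Proposition 2.3]{Brendle}. Applying the strong maximum principle to a limit which minimizes $rH$ is an idea of Haslhofer and Kleiner \cite{HK}, and Langford \cite{Langford} used a gradient term to analyse the equality case. Both papers assume noncollapsing from the start. The choice of the nearest rim point in Section \ref{sec:rim} comes from \cite[Section 5]{BLL}. The differential inequalities for the chord length, and the use of areas of planar sections, go back to Wang and appear in \cite{BLL,SZ}. An inner sphere comparison for the implication (2)$\Rightarrow$(1) of Theorem \ref{thm:entire} is also used in \cite{SZ}. Finally, Lemma \ref{lem:grim} is a special case of \cite{BLT}. We prove it by comparing angle and height, as Lotay, Schulze and Sz\'ekelyhidi \cite{LSS} do for Lagrangian flows.

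\subsection{Outline}
Section \ref{sec:prelim} contains conventions and a compactness lemma. The two blow-ups are carried out in Sections \ref{sec:gap} and \ref{sec:rim}, which prove Theorem \ref{thm:main}. The slab estimate and Theorem \ref{thm:entire} are proved in Section \ref{sec:slab}, and Theorem \ref{thm:nonentire} in Section \ref{sec:grim}.

\section{Preliminaries}\label{sec:prelim}

From now on, a \emph{flow} is a smooth, proper mean curvature flow $\{M_t=\partial\Omega_t\}_{t\le0}$ in $\R^{n+1}$, $n\ge1$, where each $\Omega_t$ is a convex body (a nonempty open convex set other than $\R^{n+1}$).\footnote{Proper means that the spacetime track is closed. This is automatic when $H>0$, since $\overline\Omega_t$ is then both the convex hull of $M_t$ and the intersection of its tangent halfspaces.} We write $\nu$ for the outward unit normal and $A\ge0$ for the second fundamental form. The bodies $\Omega_t$ decrease as $t$ increases.

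Besides the maximum principle, we use two standard facts. The first is comparison with shrinking spheres:
\begin{equation}\label{eq:avoid}
B_\rho(q)\subset\Omega_t\quad\Longrightarrow\quad B_{\sqrt{\rho^2-2ns}}(q)\subset\Omega_{t+s}\quad\text{for }0\le s<\tfrac{\rho^2}{2n},\ t+s\le0 .
\end{equation}
The second is the interior estimate of Ecker and Huisken \cite[Section 3]{EH}: if the graph of $u$ moves by mean curvature over $B^n_\rho\times(t_0-\rho^2,t_0]$ and $|Du|\le K$, then each derivative of $Du$ at $(0,t_0)$ is bounded in terms of its order, $n$, $\rho$ and $K$.

\emph{Every flow either has $H>0$ or is a static halfspace or slab.} Indeed, if $H$ vanishes at a point of $M_{t_0}$, then the strong maximum principle for $(\partial_t-\Delta)H=|A|^2H$ shows that $M_{t_0}$ contains a hyperplane. Choose $B_\rho(q)\subset\Omega_0$, and let $P$ be the parallel hyperplane through $q$, so that $P\subset\Omega_{t}$ for $t\le t_0$. Whenever $\Omega_t$ contains $P$, it contains the $\rho$-neighbourhood of $P$ by convexity. Repeated use of \eqref{eq:avoid} thus gives $P\subset\Omega_t$ for all $t\le0$, and the claim follows. Note that $M_t$ is connected when $H>0$.

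The \emph{inscribed radius} $r(x,t)\in(0,\infty]$ is the supremum of the radii of balls in $\Omega_t$ which are tangent to $M_t$ at $x$. It is at most $1/\lambda_n$. Consider the following property of an interior tangent ball of radius $\rho$: it touches $M_t$ only at $x$, and $\rho\lambda_n(x,t)<1$. This holds whenever $\rho<r(x,t)$, and it persists under small changes of $x$, of $\rho$, and of the hypersurface in $C^2_{\rm loc}$. Since inscribed balls also pass to limits, we see that \emph{$r$ is continuous, also under locally smooth convergence of convex bodies}. We also see that \emph{if $r<1/\lambda_n$ at $x$, then the largest tangent ball at $x$ touches $M_t$ at a second point}.

\begin{lemma}[Compactness]\label{lem:compact}
Let $\{\partial\Omega^i_t\}_{t\le0}$ be a sequence of flows, and let $B$ be a fixed unit ball which lies in $\Omega^i_0$ and touches $\partial\Omega^i_0$ for every $i$. Then a subsequence converges to a flow, with multiplicity one, locally smoothly in $\R^{n+1}\times(-\infty,0]$.
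\end{lemma}

\begin{proof}
Let $B=B_1(0)$, and drop the index $i$. Given $p\in M_{t_0}$ with $|p|\le L$, rotate so that $p=|p|e_{n+1}$. For $t_0-\frac1{8n}<t\le t_0$ we have $2p\notin\Omega_t$. Otherwise convexity would give $B_{1/2}(p)\subset\Omega_t$, and \eqref{eq:avoid} would give $p\in\Omega_{t_0}$. At these times, the upper boundary of $\Omega_t$ over $B^n_1$ is therefore the graph of a positive concave function $u$ with $u(0,t)\le2L$. It follows that $u\le4L$ on $B^n_1$ and $|Du|\le8L$ on $B^n_{1/2}$. The interior estimate now bounds $A$ and all its derivatives at $(p,t_0)$, independently of $i$.

Each $M_t$ is a radial graph with $\langle x,\nu\rangle\ge1$, and $\dist(0,M_t)^2\le1+2n|t|$ by \eqref{eq:avoid}. The claim follows from the Arzel\`a--Ascoli theorem.
\end{proof}

We shall measure thinness as follows. Suppose that a convex body $\Omega\subset\R^n\times\R$ meets the vertical axis in an interval of length $w\in(0,\infty)$. Then $\Omega$ contains no vertical ray, so
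\[
\Omega=\{(x,z):x\in U,\ g_-(x)<z<g_+(x)\},
\]
where $U\subset\R^n$ is the projection of $\Omega$, $g_+$ is concave and $g_-$ is convex. If $\partial\Omega$ is smooth, then so are $g_\pm$. Set
\[
g\doteqdot g_+-g_-\qquad\text{and}\qquad R\doteqdot\sup\{\rho:B^n_\rho(0)\subset U\}.
\]
The \emph{chord length} $g$ is positive and concave, with $g(0)=w$. Hence, in the smooth case,
\begin{equation}\label{eq:concave}
w\Big(1-\frac{|x|}R\Big)\le g(x)\le2w\quad\text{for }|x|<R,\qquad\text{and}\qquad|Dg(0)|\le\frac wR .
\end{equation}
If $R=\infty$, then $g$ is constant, so $g_\pm$ are affine and $\Omega$ is a slab. This last conclusion does not require smoothness.

\section{A gap for the inscribed radius}\label{sec:gap}

We show in this section that $\inf rH$ is either zero or at least one. The argument compares $r$ and $1/H$ by means of the operator
\[
\mathcal L\doteqdot\partial_t-\Delta+|A|^2 .
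\]
The evolution equation for $H$ gives
\begin{equation}\label{eq:1/H}
\mathcal L(1/H)=-2H^{-3}|\nabla H|^2\le0 ,
\end{equation}
while the next lemma says that $\mathcal Lr\ge0$ in the viscosity sense wherever $r\lambda_n<1$.

\begin{lemma}\label{lem:twopoint}
Consider a flow with $H>0$ and a point $(x_0,t_0)$ at which $r\lambda_n<1$. Let $\phi$ be a smooth function with $\phi(x_0,t_0)=r(x_0,t_0)$ and $\phi\le r$ at nearby points with $t\le t_0$. Then $\mathcal L\phi\ge0$ at $(x_0,t_0)$.
\end{lemma}

\begin{proof}
Let $y_0\ne x_0$ be a second point at which the largest tangent ball at $x_0$ touches $M_{t_0}$. For $x,y\in M_t$, put $\omega=y-x$ and
\[
Z(x,y,t)=\tfrac12|\omega|^2+\phi\langle\omega,\nu\rangle=\tfrac12\big(|y-(x-\phi\nu)|^2-\phi^2\big),
\]
where $\phi$ and $\nu$ are evaluated at $(x,t)$. Then $Z\ge0$ near $(x_0,y_0,t_0)$ for $t\le t_0$, and $Z=0$ at that point. We compute there.

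Let $\{\tau_j\}$ be an orthonormal principal frame at $x_0$, and set $\sigma_j=2\langle\omega,\tau_j\rangle/|\omega|^2$. The reflection which exchanges $x_0$ and $y_0$ preserves the ball, so the vectors $\tau_j'=\tau_j-\sigma_j\omega$ form an orthonormal frame of $T_{y_0}M_{t_0}$. Let $D_j$ denote differentiation along the geodesic of $M_{t_0}\times M_{t_0}$ with initial velocity $(\tau_j,\tau_j')$, and put $L=\partial_t-\sum_jD_j^2$. Then $LZ\le0$, and
\[
D_j\omega=-\sigma_j\omega,\qquad D_j\nu=\lambda_j\tau_j,\qquad L\omega=0,\qquad L\nu=|A|^2\nu .
\]
The equations $Z=0$ and $\nabla_xZ=0$ read
\[
\langle\omega,\nu\rangle=-\frac{|\omega|^2}{2\phi}\qquad\text{and}\qquad D_j\phi=-\phi(1-\phi\lambda_j)\sigma_j .
\]
In particular, $D_j\langle\omega,\nu\rangle=\frac{|\omega|^2}{2\phi}(1+\phi\lambda_j)\sigma_j$. By the product rule,
\begin{align*}
LZ&=\langle\omega,\nu\rangle\mathcal L\phi-\sum_j\Big(|D_j\omega|^2+2D_j\phi\,D_j\langle\omega,\nu\rangle+2\phi\langle D_j\omega,D_j\nu\rangle\Big)\\
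&=-\frac{|\omega|^2}{2\phi}\mathcal L\phi-|\omega|^2\sum_j\sigma_j^2\Big(1-(1-\phi^2\lambda_j^2)-\phi\lambda_j\Big)\\
&=-\frac{|\omega|^2}{2\phi}\mathcal L\phi+|\omega|^2\sum_j\sigma_j^2\,\phi\lambda_j(1-\phi\lambda_j).
\end{align*}
The last sum is nonnegative, since $0\le\phi\lambda_j<1$. Thus $\mathcal L\phi\ge0$.
\end{proof}

\begin{proposition}[Gap]\label{prop:gap}
Consider a flow with $H>0$ on which $rH<1$ somewhere. Then the flow is collapsing. Moreover, it has rescalings $\{\partial\Omega^i_t\}_{t\le0}$ which converge locally smoothly to the boundary of the slab $\{|x_{n+1}|<1\}$, and for which $e_{n+1}$ is a point of $\partial\Omega^i_0$ with normal $e_{n+1}$.
\end{proposition}

\begin{proof}
Let $\alpha=\inf rH<1$, and choose points $(p_i,t_i)$ at which $rH\to\alpha$. Rescale so that $(p_i,t_i)$ becomes $(e_{n+1},0)$ and the largest tangent ball there becomes $B_1(0)$. By Lemma \ref{lem:compact}, a subsequence converges to a flow $\{M_t=\partial\Omega_t\}_{t\le0}$ with
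\[
r(e_{n+1},0)=1\qquad\text{and}\qquad H(e_{n+1},0)=\alpha .
\]
If $\alpha=0$, then the limit is a static halfspace or slab. Since $r(e_{n+1},0)=1$, it is the slab $\{|x_{n+1}|<1\}$, and we are done.

Suppose that $\alpha>0$. Then the limit has $H>0$, and the continuous function $f=r-\alpha/H$ is nonnegative and vanishes at $(e_{n+1},0)$. Near any zero of $f$ we have $r\lambda_n\le rH<1$, so Lemma \ref{lem:twopoint} and \eqref{eq:1/H} give $\mathcal Lf\ge0$ in the viscosity sense. The strong maximum principle applies to $f$, because on each small parabolic cylinder $f$ lies above the classical solution of $\mathcal Lu=0$ with the same parabolic boundary values. The zero set of $f(\cdot,0)$ is therefore open, and so it is all of $M_0$. We may now take $\phi=\alpha/H$ in Lemma \ref{lem:twopoint} at every point of $M_0$, and \eqref{eq:1/H} yields $\nabla H=0$. Hence $H\equiv\alpha$ and $r\equiv1$ on $M_0$.

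In particular, $\Omega_0$ contains no ball of radius greater than $1$, since a concentric ball would be tangent to $M_0$. So the convex set $\{q:B_1(q)\subset\Omega_0\}$ has empty interior, and lies in a hyperplane $P$. The map $x\mapsto x-\nu(x)$ sends $M_0$ into $P$. Its differential $I-A$ is an automorphism of $T_xM_0$, since $\lambda_n\le\alpha<1$. Thus every tangent plane of $M_0$ is parallel to $P$, which contradicts $H>0$.
\end{proof}

\section{Blowing up at the rim}\label{sec:rim}

The timeslices $\Omega^i_0$ in Proposition \ref{prop:gap} are close to a slab but are not slabs, so each has a rim far from the origin. We rescale a second time, at the nearest point of this rim.

\begin{proposition}\label{prop:rim}
Every collapsing flow with $H>0$ has rescalings which converge locally smoothly in $\R^{n+1}\times(-\infty,0]$ to $\{\R^{n-1}\times\Gamma_t\}_{t\le0}$, where $\{\Gamma_t\}_{t\le0}$ is a noncompact flow in $\R^2$ with positive curvature.
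\end{proposition}

\begin{proof}
Take the rescalings of Proposition \ref{prop:gap}, and apply the notation of Section \ref{sec:prelim} to $\Omega^i_0$. Then $w_i\to2$ and $R_i\to\infty$, and $R_i$ is finite because $H>0$. We may assume that $w_i\le3<R_i$. Since $g_+(0)=1$ and $Dg_+(0)=0$, \eqref{eq:concave} gives $|Dg_-(0)|\le w_i/R_i$. Comparing $g_\pm$ with their tangent planes at the origin, we obtain
\begin{equation}\label{eq:height}
-5\le g_-<g_+\le1\quad\text{on }B^n_{R_i}.
\end{equation}

Rotate about the vertical axis so that $R_ie_n$ lies on the boundary of the projection of $\Omega^i_0$. Then $\Omega^i_0\subset\{x_n<R_i\}$. By \eqref{eq:height}, there is a point $y_i\in\partial\Omega^i_0$ over $R_ie_n$ with height in $[-5,1]$, and its normal is $e_n$. The inscribed radius $r_i$ at $y_i$ is at most $3$, because a tangent ball of radius in $(3,R_i)$ would have a vertical diameter longer than $6$ over a point of $B^n_{R_i}$. By Lemma \ref{lem:compact}, the rescalings
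\[
r_i^{-1}\big(\Omega^i_{r_i^2t}-y_i\big)
\]
subconverge to a flow $\{\partial\Omega'_t\}_{t\le0}$ with $\nu(0,0)=e_n$ and $r(0,0)=1$.

Let $v\in\R^n$ be a horizontal unit vector with $v_n<0$. The point $R_i(e_n+|v_n|v)$ lies in $B^n_{R_i}$, so by \eqref{eq:height} the body $\Omega^i_0-y_i$ contains a point within distance $6$ of $R_i|v_n|v$. Since $R_i\to\infty$ and $r_i\le3$, the closure of $\Omega'_0$ contains the ray from the origin in the direction $v$. It therefore contains the half-hyperplane $\{x_{n+1}=0,\ x_n\le0\}$, as does the closure of every $\Omega'_t$. By convexity, $\Omega'_t$ is the product of the span of $e_1,\dots,e_{n-1}$ with an unbounded planar convex body.

If the limit were static, then $\nu(0,0)=e_n$ and $r(0,0)=1$ would force it to be the slab $\{-2<x_n<0\}$. This slab contains no ray in the direction $-e_n$. So the limit has $H>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
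If $rH<1$ somewhere, then Propositions \ref{prop:gap} and \ref{prop:rim} produce a smooth limit of rescalings on which $\lambda_1+\dots+\lambda_{n-1}=0<H$. But the inequality $\lambda_1+\dots+\lambda_{n-1}\ge\beta H$ passes to such limits.
\end{proof}

\section{The slab estimate}\label{sec:slab}

We now show that a flow with one sufficiently thin timeslice sweeps out a slab. Consider a flow for which $\Omega_0$ meets the vertical axis, and write $w(t)$, $R(t)$, $U_t$ and $g_\pm(\cdot,t)$ for the quantities associated with $\Omega_t$. Both $w$ and $R$ are nonincreasing in $t$, and $w$ is continuous as a function with values in $(0,\infty]$.

While $w$ is finite, the functions $g_\pm$ satisfy
\[
\partial_tg_\pm=\tr\big(a(Dg_\pm)D^2g_\pm\big),\qquad\text{where }a(p)=(I+p\otimes p)^{-1}.
\]
For any unit vector $e\in\R^n$, the Cauchy--Schwarz inequality gives
\[
\frac{e\otimes e}{1+\langle p,e\rangle^2}\le a(p)\le I .
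\]
Since $D^2g_+\le0\le D^2g_-$, the upper and lower bounds imply, respectively,
\begin{align}
\partial_tg&\ge\Delta g,\label{eq:super}\\
-\partial_tg&\ge D_e\big(\arctan D_eg_--\arctan D_eg_+\big).\label{eq:sub}
\end{align}
In this section $\Delta$ is the Laplacian of $\R^n$. We use \eqref{eq:sub} to bound $R$ from below and \eqref{eq:super} to bound $w$ from above. Neither step needs a bound for the slopes of $g_\pm$.

\begin{lemma}[Horizontal growth]\label{lem:growth}
If $w$ is finite and $w\le R$ on $[t_0,t_1]$, then
\[
w(t_0)R(t_0)\ge t_1-t_0 .
\]
\end{lemma}

\begin{proof}
We may assume that $R(t_0)<\infty$. Choose a unit vector $e$ with $R(t_0)e\in\partial U_{t_0}$, and let $\rho(t)=\sup\{s:se\in U_t\}\le R(t_0)$. The plane spanned by $e$ and $e_{n+1}$ meets $\Omega_t$, so it cuts $M_t$ in a smooth convex curve. This curve has a vertical tangent over $\rho(t)e$. Hence $D_eg_\pm(se,t)\to\mp\infty$ as $s\to\rho(t)$. Integrate \eqref{eq:sub}, and use \eqref{eq:concave} together with the fact that $\arctan$ is $1$-Lipschitz:
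\[
\int_0^{\rho(t)}-\partial_tg(se,t)\,ds\ge\pi-|Dg(0,t)|\ge\pi-\frac{w(t)}{R(t)}\ge2 .
\]
For each $s$, the function $g(se,\cdot)$ is positive and nonincreasing for as long as it is defined. So Tonelli's theorem and \eqref{eq:concave} give
\[
2(t_1-t_0)\le\int_0^{R(t_0)}g(se,t_0)\,ds\le2w(t_0)R(t_0).\qedhere
\]
\end{proof}

\begin{proposition}[Slab estimate]\label{prop:slab}
If $w(0)<\infty$ and $R(0)\ge120n\,w(0)$, then $w(t)<5w(0)$ for all $t\le0$, and $\Omega_{-\infty}$ is a slab.
\end{proposition}

\begin{proof}
Scale so that $w(0)=1$, and suppose that $w(T)=5$ for some $T<0$. On $[T,0]$ we have $w\le5\le R$, so Lemma \ref{lem:growth} gives
\begin{equation}\label{eq:R}
R(t)\ge\max\{120n,\ |t|/5\}.
\end{equation}
Put $b=\frac1{20n}$, and consider the barrier
\[
\psi(x,t)=1-\tfrac12e^{nb^2t}\cosh(b|x|).
\]
Since $\Delta\cosh(b|x|)\le nb^2\cosh(b|x|)$, we have $\partial_t\psi\le\Delta\psi$. On the set $Q=\{\psi\ge0,\ T\le t\le0\}$,
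\[
|x|\le\frac{\log4}{b}+nb|t|\le30n+\frac{|t|}{20}\le\frac{R(t)}2 .
\]
Thus $Q$ is compact and $g$ is defined on it. On the lateral boundary of $Q$ we have $g>0=\psi$. At time $T$, \eqref{eq:concave} gives $g\ge\frac52\ge\frac52\psi$. By \eqref{eq:super} and the maximum principle, $g\ge\frac52\psi$ throughout $Q$. At $(0,0)$ this says that $1\ge\frac54$, which is absurd.

So $w<5$ at all times, and \eqref{eq:R} holds for all $t\le0$. The convex body $\Omega_{-\infty}$ therefore has $w\le5$ and $R=\infty$, which makes it a slab.
\end{proof}

\begin{corollary}\label{cor:dichotomy}
If a flow has $H>0$, then either $rH\ge1$ everywhere or $\Omega_{-\infty}$ is a slab.
\end{corollary}

\begin{proof}
If $rH<1$ somewhere, then the rescalings in Proposition \ref{prop:gap} satisfy $w_i(0)\to2$ and $R_i(0)\to\infty$. Apply Proposition \ref{prop:slab} to one of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:entire}]
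By Corollary \ref{cor:dichotomy}, (1) implies (3), and clearly (3) implies (2).

Assume (2), and suppose that $q\notin\Omega_{-\infty}$. As $H>0$, the function $d(t)=\dist(q,\Omega_t)$ is positive and smooth, with $d'(t)=H(p_t,t)>0$, where $p_t\in M_t$ is the point nearest to $q$. Since $d'$ is integrable, there are times $t_i\to-\infty$ with $|t_i|d'(t_i)\to0$. The body $\Omega_{t_i}$ contains the ball of radius $\rho_i=\alpha/d'(t_i)$ tangent at $p_{t_i}$, and $|t_i|/\rho_i\to0$. For large $i$, \eqref{eq:avoid} gives
\[
d(0)\le d(t_i)+\rho_i-\sqrt{\rho_i^2-2n|t_i|}\le d(t_i)+2n|t_i|/\rho_i .
\]
Letting $i\to\infty$ contradicts $d'>0$. So (2) implies (1).
\end{proof}

\section{The Grim Reaper}\label{sec:grim}

It remains to identify the curve in Proposition \ref{prop:rim}. We first describe a flow in a slab at the parabolic scale.

\begin{lemma}\label{lem:sheets}
Suppose that $\Omega_{-\infty}=\{|x_{n+1}|<h\}$ and that $\Omega_0$ meets the vertical axis. Given $L>0$, the functions $g_\pm(\cdot,t)$ are defined on $\{|x|\le L\sqrt{-t}\}$ for all sufficiently negative $t$. On this set, $g_\pm\to\pm h$ and $Dg_\pm\to0$ uniformly as $t\to-\infty$.
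\end{lemma}

\begin{proof}
As $t\to-\infty$, we have $g_\pm(0,t)\to\pm h$ and $R(t)\to\infty$. Choose $t_1$ with $R(t_1)\ge2h$. Since $w\le2h$, Lemma \ref{lem:growth} gives $R(t)\ge(t_1-t)/2h$ for $t\le t_1$. The functions $\pm g_\pm$ are concave with values in $[-h,h]$, so $|Dg_\pm|\le4h/R(t)$ on $B^n_{R(t)/2}$. The claims follow, because $\sqrt{-t}/R(t)\to0$.
\end{proof}

\begin{lemma}\label{lem:grim}
A noncompact flow $\{\Gamma_t=\partial\Omega_t\}_{t\le0}$ in $\R^2$ with curvature $\kappa>0$ is a Grim Reaper.
\end{lemma}

\begin{proof}
A curve crosses its osculating circle wherever $\kappa_s\ne0$. So if $r\kappa\ge1$ everywhere, then $\kappa_s\equiv0$ and $\Gamma_t$ is a circle, contrary to assumption. By Corollary \ref{cor:dichotomy}, $\Omega_{-\infty}$ is a strip. After a similarity, we may assume that, in coordinates $X=(x,z)$, the strip is $\{|z|<\frac\pi2\}$, and that the unbounded convex set $\Omega_0$ meets the $z$-axis and contains a ray in the direction $-e_1$. Then $\nu=(\cos\theta,\sin\theta)$ with $|\theta|\le\frac\pi2$.

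The functions $\theta$, $z$ and $|X|^2+2t$ all satisfy the heat equation on $\Gamma_t$. Put $f=\theta-z$, so that $|f|\le\pi$. Given $\delta>0$ and $T<0$, the functions
\[
F_\pm=\pm f-\frac{\delta}{|T|}\big(|X|^2+2(t-T)\big),\qquad T\le t\le0,
\]
satisfy the heat equation and tend to $-\infty$ as $|X|\to\infty$, uniformly in $t$. Hence $F_\pm\le\sup_{\Gamma_T}F_\pm$. On $\Gamma_T$ we have $F_\pm\le0$ where $|X|^2\ge\pi|T|/\delta$. On the rest of $\Gamma_T$, Lemma \ref{lem:sheets} shows that $\theta$ and $z$ both tend to $\frac\pi2$ on the upper graph, and to $-\frac\pi2$ on the lower graph, uniformly as $T\to-\infty$. So $\sup_{\Gamma_T}F_\pm\le o(1)$. Letting $T\to-\infty$ at a fixed point of the flow, we find that $|f|\le2\delta$.

Thus $\theta\equiv z$. Differentiating with respect to arc length gives $\kappa=\cos\theta=\langle\nu,e_1\rangle$, and hence $\Gamma_t=\{x=\log\cos z-t+c\}$ for some constant $c$.
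\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonentire}]
Conditions (1) and (3) are equivalent by Theorem \ref{thm:entire}. Corollary \ref{cor:dichotomy} shows that (3) implies (2), and clearly (2) implies (1).

Assume (2), and choose coordinates as in Lemma \ref{lem:sheets}. On compact subsets of $\R^n\times(-\infty,0)$, the functions $\epsilon g_\pm(x/\epsilon,t/\epsilon^2)$ and their gradients tend uniformly to zero as $\epsilon\to0$. The interior estimate makes the convergence smooth, which proves (4). Conversely, assume (4), and take the limiting hyperplane to be horizontal. By convexity, $\epsilon\,\Omega_{-1/\epsilon^2}$ is locally the region between the two graphs, so it has $w\to0$ and $R\to\infty$. Proposition \ref{prop:slab}, applied after a time translation, gives (2).

Assume (3). By Proposition \ref{prop:rim} and Lemma \ref{lem:grim}, a sequence of rescalings converges to a Grim hyperplane on $(-\infty,0]$. The Grim hyperplane moves by translation. So for each $k$, a fixed spacetime translation of this sequence converges to the same Grim hyperplane on $(-\infty,k]$. A diagonal sequence gives (5). Finally, (5) implies (3), since $rH$ is scale invariant, is continuous under smooth convergence, and has infimum zero on the Grim hyperplane.
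\end{proof}

\end{document}
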